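# Formation of Toroidal Remnants in Binary Neutron Star Coalescence: A Conserved Axial Quantity and Sharp Shape Criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long postmerger simulations by Zhang and Cao produced biconcave remnants with torus-shaped cores for three binaries with one equation of state (EOS). We derive conditions that force such shapes without prescribing a rotation law. In full general relativity, with the symmetries of those simulations, the baryon mass per unit circulation of the axial vortex tube is conserved through gravitational wave emission, non-axisymmetric motion and regular shocks. This invariant and the state of the matter on the axis define a number $Q$, whose Newtonian limit is the central Toomre parameter. For any EOS, a quasi-stationary relativistic remnant with $Q^2>32/27$ has biconcave isobars. For Newtonian barotropes the exact threshold is $Q=1$, and $Q>1.44$ forces the pressure maximum off the center. We also prove that $\Omega_c^2>4\pi G\rho_c/3$ forces a toroidal core in a broad class of hot and cold Newtonian stars. This constant is optimal and improves Poincaré's value $2\pi$.

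## 1. Introduction

A binary neutron star merger below the threshold for prompt collapse leaves a hot, differentially rotating remnant. Its shape affects both its lifetime and its gravitational wave (GW) signal. Zhang and Cao [1] followed three equal-mass $\Gamma=2$ binaries for 170 ms after merger. The double core spread into a torus, and the star became a biconcave disk. They suggested that a stiff EOS favors this outcome, but obtained no criterion. At one of their five resolutions the remnant was a bar instead.

Toroidal equilibria have been constructed numerically for chosen rotation laws [2–5]. Szewczyk et al. [6] traced the boundary between spheroidal and toroidal models for $\Gamma=2$ and the $j$-constant law, and Staykov et al. [7] studied both types for hybrid stars. Many simulated remnants have slowly rotating cores [8] and are modeled as spheroids [9]. Each of these results concerns particular equations of state and rotation profiles.

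The general criteria known to us are classical. Poincaré's argument shows that the pressure cannot peak at the center if $\Omega_c^2>2\pi\rho_c$, and it extends to relativity through the Raychaudhuri equation. Crudeli obtained the limit $\pi\rho$ for convex, uniformly rotating figures (see [10] for both bounds). These criteria involve the final angular velocity, which is not conserved. Closest to our approach is the work of Sekiguchi and Shibata [11], who used a central spin parameter, conserved in axisymmetry, to predict black hole formation in collapse simulations.

Here we show that this parameter has an extension that stays conserved in a non-axisymmetric, radiating remnant. We then prove that it constrains the remnant's shape. The work is analytic. It concerns the morphology reported in [1] and does not identify the late GW peak found there. Late emission has since also been attributed to inertial modes [12] and to shear instabilities [9].

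Sec. 2 describes the models. Sec. 3 contains the relativistic results. Sec. 4 treats off-center maxima and optimality in Newtonian gravity, and Sec. 5 concludes. We set $G=c=1$, and the subscript $c$ denotes the center.

## 2. Setup and Models

### 2.1 Symmetry and fluid variables

We consider an unmagnetized perfect fluid with four-velocity $u$, rest-mass density $\rho$, energy density $e$, pressure $P\ge0$ and specific enthalpy $h=(e+P)/\rho>0$. No EOS is assumed. As in [1], the metric and the fluid are invariant under a rotation $\mathcal R$ by $\pi$ and under equatorial reflection.

The fixed set of $\mathcal R$ is the two-dimensional world sheet $\mathcal A$ of the axis. On $\mathcal A$, every invariant vector is tangent to $\mathcal A$, and every invariant covector annihilates the normal plane. In particular, fluid on the axis stays there.

Choose an orthonormal frame $(u,n,e_1,e_2)$ with $n$ tangent to $\mathcal A$, and put
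$$\omega=\tfrac12\,du(e_1,e_2).$$
This is the local angular velocity of the fluid. We assume that the star meets the axis in a single segment, with $P=0$ at its ends and $\omega\neq0$ inside it.

A *section* is a spacelike curve in $\mathcal A$ from pole to pole. Define
$$\lambda=\int_{\rm section}\frac{\rho}{2h|\omega|}\,n_a\,dx^a. \tag{1}$$
A *comoving section* is an integral curve of $n$. On it $n_a dx^a=ds$, where $s$ is proper length measured from the center.

### 2.2 Shape diagnostics

Let $D$ be the derivative projected orthogonally to $u$. On the axis define
$$\chi=\frac{1}{2(e+P)}\sum_{i=1}^2 e_i^ae_i^b\,D_aD_bP .$$
We call a point *dimpled* if $\chi>0$. In an axisymmetric star the pressure then increases away from the axis. Where the pressure falls with height, the isobar through a dimpled point is concave at both poles, so it is biconcave.

A remnant has a *toroidal core* if its pressure maximum is not at the center.

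### 2.3 Newtonian equilibria

In Sec. 4 we use cylindrical coordinates $(\varpi,z)$ and axisymmetric solutions of
$$\nabla P=-\rho\nabla\Phi+\rho\Omega^2\varpi\,\mathbf e_\varpi,\qquad \Delta\Phi=4\pi\rho. \tag{2}$$
We make three assumptions.

(1) The density is bounded, compactly supported, even in $z$ and non-increasing in $|z|$.

(2) The pressure is Lipschitz and vanishes outside the star, and $\Omega$ is bounded and even in $z$.

(3) The interior of the star contains the center. In the interior, $\rho$ is locally Hölder continuous and $\Omega$ is continuous.

A *barotrope* has $\rho=\rho(P)$ non-decreasing and $\Omega=\Omega(\varpi)$.

## 3. Relativistic Evolution

### 3.1 The conserved quantity

**Theorem 1.** *In a smooth $\mathcal R$-symmetric evolution, $\lambda$ has the same value on every section. It is also unchanged by an $\mathcal R$-invariant shock front, provided the front is a smooth hypersurface with nonzero mass flux and the fields are smooth up to it on each side.*

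*Proof.* We adapt the Helmholtz–Kelvin argument (see [13] for its relativistic form). Conservation of baryons and of energy-momentum gives $\mathcal L_u(hu)=-dP/\rho$, where $hu$ is regarded as a one-form. Hence $F=d(hu)$ satisfies
$$\mathcal L_uF=\rho^{-2}\,d\rho\wedge dP. \tag{3}$$

Along a fluid line in $\mathcal A$, Lie-transport two normal vectors $X_1,X_2$ and a vector $X_3$ tangent to $\mathcal A$. The flow commutes with $\mathcal R$, so $X_1$ and $X_2$ remain normal. Both $d\rho$ and $dP$ annihilate them. By (3),
$$F(X_1,X_2)=2h\omega A$$
is therefore constant, where $A$ is the area spanned by $X_1$ and $X_2$.

Baryon conservation says that $\rho A\,(n\cdot X_3)$ is constant. Thus the one-form $\Lambda=\rho\,n_adx^a/(2h|\omega|)$ has $\Lambda(X_3)$ constant and $\Lambda(u)=0$. It follows that $\iota_u d\Lambda=\mathcal L_u\Lambda=0$ on $\mathcal A$, and in two dimensions this means $d\Lambda=0$. The poles move with the fluid, so Stokes' theorem gives the first claim.

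Now let $\nu$ be the conormal of a shock front at a point of $\mathcal A$. Invariance gives $\mathcal R^*\nu=\pm\nu$, and $\nu(u)\ne0$ selects the plus sign. Hence $e_1$ and $e_2$ are tangent to the front. The jump conditions
$$[\rho\,\nu(u)]=0,\qquad [\rho h\,\nu(u)\,u_a+P\nu_a]=0$$
show that $[hu_a]$ is proportional to $\nu_a$. The pullbacks of $hu$ to the front from its two sides therefore agree, and so do their exterior derivatives. In particular, $h\omega$ is continuous.

On the curve where the front meets $\mathcal A$, the pullback of $\rho\,n_adx^a$ is the mass flux, which is also continuous. Thus $\Lambda$ has matching pullbacks there, and Stokes' theorem still applies. ∎

The proof allows any time-dependent metric, so it includes GW emission. It also allows arbitrary entropy and composition gradients, because the symmetry removes their torque about the axis.

Physically, $\lambda$ is the baryon mass of a thin axial vortex tube divided by its circulation. In an axisymmetric barotropic equilibrium, the matter with $hu_\phi<j$ has mass $M(j)\simeq2\pi\lambda j$ and angular momentum $J(j)\simeq\pi\lambda j^2$ as $j\to0$. Hence
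$$\lim_{j\to0}\frac{J(j)}{M(j)^2}=\frac1{4\pi\lambda},$$
which is the central spin parameter of [11], normalized by rest mass.

### 3.2 Remnant morphology

Let $\theta$ and $\sigma_{ab}$ be the expansion and shear of $u$. We measure the departure from equilibrium by
$$\mathcal D=u^a\nabla_a\theta+\tfrac13\theta^2+\sigma_{ab}\sigma^{ab}.$$
This vanishes on the axis of every stationary axisymmetric star with circular flow, whatever its rotation law. For a rigidly rotating double-core pattern, only the shear term remains on the axis.

Consider a smooth comoving section on which
$$\mathcal D\le2\varepsilon^2\omega^2,\qquad 0\le\varepsilon<1. \tag{4}$$
Taking suprema along this section, define
$$\alpha=\sup\frac{e+3P}{e+P},\qquad \beta=\sup\rho h^5,\qquad Q^2=\frac{(1-\varepsilon^2)P_c}{\pi^2\alpha^2\beta\lambda^2}. \tag{5}$$

**Theorem 2.** *Suppose that Einstein's equations and (4) hold. If no point with $0\le s\le s_1$ is dimpled, then*
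$$P_c-P(s_1)\le\frac{32}{27}\,\frac{P_c}{Q^2}. \tag{6}$$
*In particular, a remnant with $Q^2>32/27$ is dimpled. If $h^2|\omega|$ is non-increasing for $s>0$, the constant $32/27$ can be replaced by $1$.*

For large $Q$, the dimple therefore reaches the isobars next to the central one.

*Proof.* The acceleration is $a_b=-D_bP/(e+P)$. On the axis it equals $g\,n_b$ for some function $g$. With a prime denoting $d/ds$,
$$P'=-(e+P)g,\qquad g(0)=0.$$

Evaluate $\nabla_ba^b$ in the frame of Sec. 2.1. The $u$ direction contributes $g^2$, because $u\cdot a=0$. The $n$ direction contributes $g'$. The two normal directions contribute $-2\chi$, because $D_bP$ has no normal component.

Symmetry also gives $\omega_{ab}\omega^{ab}=2\omega^2$ for the vorticity tensor. The Raychaudhuri equation [14] becomes
$$g'+g^2-2\chi=4\pi(e+3P)-2\omega^2+\mathcal D. \tag{7}$$
Where $\chi\le0$, this yields
$$g'\le4\pi\alpha(e+P)-2(1-\varepsilon^2)\omega^2. \tag{8}$$

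Introduce
$$\mu(s)=\int_s^{s_1}(e+P)\,ds,\qquad \mu_0=\mu(0),\qquad w=h^2|\omega|.$$
Since $\mu(s_1)=g(0)=0$, integration by parts gives
$$P_c-P(s_1)=\int_0^{s_1}\mu g'\,ds.$$
Insert (8) and use $|d\mu|=\rho h\,ds$. This gives
$$P_c-P(s_1)\le2\pi\alpha\mu_0^2-\frac{2(1-\varepsilon^2)}{\beta}\int_0^{\mu_0}\mu w^2\,d\mu. \tag{9}$$

By (1) and reflection symmetry, $\int_0^{\mu_0}d\mu/w\le\lambda$. Hölder's inequality then gives
$$\tfrac34\mu_0^{4/3}=\int_0^{\mu_0}(\mu w^2)^{1/3}\,w^{-2/3}\,d\mu\le\Big(\int_0^{\mu_0}\mu w^2\,d\mu\Big)^{1/3}\lambda^{2/3}.$$
Consequently,
$$P_c-P(s_1)\le2\pi\alpha\mu_0^2-\frac{27}{32}\,\frac{(1-\varepsilon^2)\mu_0^4}{\beta\lambda^2}. \tag{10}$$
The right side is a quadratic in $\mu_0^2$, and its maximum is the right side of (6). If no point is dimpled, letting $s_1$ approach the pole gives $Q^2\le32/27$.

If $w$ is non-increasing in $s$, it is non-decreasing in $\mu$. Chebyshev's integral inequality followed by Hölder's gives
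$$\int_0^{\mu_0}\mu w^2\,d\mu\ge\frac{\mu_0}{2}\int_0^{\mu_0}w^2\,d\mu\ge\frac{\mu_0^4}{2\lambda^2}.$$
Using this in (9) and maximizing again replaces $32/27$ by $1$. ∎

Inequality (10) also applies to slowly rotating cores. With $\mu_0$ integrated up to the pole, $P_c>2\pi\alpha\mu_0^2$ forces a dimple however small the axial rotation is.

### 3.3 The $\Gamma=2$ equation of state

Take a cold equilibrium with $P=K\rho^2$ and $e=\rho+P$, whose density along the axis is largest at the center. Put $\xi=K\rho_c$. Then
$$\varepsilon=0,\qquad \alpha=\frac{1+4\xi}{1+2\xi},\qquad \beta=\rho_c(1+2\xi)^5.$$
By Theorem 2, the star is dimpled whenever
$$\lambda<\lambda_*(\xi)=\frac1\pi\left[\frac{27\,\xi}{32\,(1+4\xi)^2(1+2\xi)^3}\right]^{1/2}. \tag{11}$$

The logarithmic derivative $d\ln\lambda_*/d\ln\xi$ is decreasing, so the minimum of $\lambda_*$ on an interval lies at an endpoint. Both $\lambda_*(0.05)$ and $\lambda_*(0.16)$ exceed $0.047$.

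Hence, once a remnant has $\lambda\le0.047$, every such equilibrium with $0.05\le K\rho_c\le0.16$ that it can reach under Theorem 1 is dimpled. A central spin parameter of $1.7$ is sufficient. For $K=123.6$ in solar units, this range includes $4.1\times10^{-4}\le\rho_c\le1.29\times10^{-3}$. It contains the central densities of all the initial stars in [1].

## 4. Toroidal Cores in Newtonian Gravity

The proofs of Sec. 3 carry over to Newtonian gravity, with $h=\alpha=1$ and $e+P$ replaced by $\rho$. For an equilibrium, the Poisson equation takes the place of (7).

In a barotrope, $\omega=\Omega_c$ along the whole axis. With $\Sigma_c=\int\rho(0,z)\,dz$ and $c_T^2=P_c/\rho_c$, we obtain
$$\lambda=\frac{\Sigma_c}{2|\Omega_c|},\qquad Q=\frac{c_T}{\pi\lambda}=\frac{2|\Omega_c|\,c_T}{\pi\Sigma_c}. \tag{12}$$
This is Toomre's parameter [15], evaluated at the center with the isothermal sound speed. By Theorem 2, $Q>1$ forces a dimple. We now give conditions that move the pressure maximum itself.

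### 4.1 Criterion from the conserved quantity

**Theorem 3.** *A Newtonian barotrope for which $P/\rho$ is non-decreasing in $P$ has a toroidal core if $Q>1.44$. For $P=K\rho^2$, the condition $Q>1.36$ suffices.*

*Proof.* Suppose that the pressure is greatest at the center, so that $\rho_{\max}=\rho_c$. The radial part of (2) gives $\Phi_{\varpi\varpi}(0)\ge\Omega_c^2$. The Poisson equation then gives $\Phi_{zz}(0)\le4\pi\rho_c-2\Omega_c^2$.

Appendix A proves that, for $z>0$,
$$\Phi_z(0,z)\le z\,[\Phi_{zz}(0)+1.1\pi\rho_{\max}]. \tag{13}$$
Thus $\Phi_z(0,z)\le bz$, where $b=5.1\pi\rho_c-2\Omega_c^2$. Maximizing over $\Omega_c^2$, we have
$$\Omega_c^2\,b\le\frac{(5.1)^2}{8}(\pi\rho_c)^2<3.252\,(\pi\rho_c)^2. \tag{14}$$

Let $H(P)=\int_0^PdP'/\rho$. The sum $H+\Phi$ is constant along the axis inside the star, so $H\ge H_c-bz^2/2$ there. Since $\rho$ is non-decreasing in $H$,
$$\Sigma_c\ge\sqrt{\frac2b}\int_0^{H_c}\frac{\rho\,dH}{\sqrt{H_c-H}}=\sqrt{\frac2b}\int_0^{P_c}\frac{dP}{\sqrt{H_c-H(P)}}. \tag{15}$$

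The inequality $P/\rho\le c_T^2$ implies $H_c-H(P)\le c_T^2\ln(P_c/P)$. The last integral is therefore at least $\sqrt\pi\,P_c/c_T$, so $\Sigma_c^2\ge2\pi\rho_c^2c_T^2/b$. Combining this with (12) and (14),
$$Q^2\le\frac2\pi\,\frac{\Omega_c^2\,b}{(\pi\rho_c)^2}<2.071<1.44^2.$$

For $P=K\rho^2$ we have $H=2K\rho$, and (15) evaluates to $\Sigma_c\ge8\rho_cc_T/(3\sqrt b)$. Then $Q^2<\frac9{16}(3.252)<1.36^2$. ∎

The final central density can be eliminated from this criterion.

**Corollary.** *Let an equilibrium with $P=K\rho^2$ have mass $M$ and binding energy at least $B>0$. It has a toroidal core if*
$$\lambda<\frac{\sqrt{K\rho_B}}{1.36\,\pi},\qquad \rho_B=\frac{3M}{4\pi}\Big(\frac{5B}{2M^2}\Big)^3. \tag{16}$$

*Proof.* Let $T$ and $W$ be the kinetic and gravitational energies, and let $\Pi=\int P\,d^3x$. The virial theorem reads $|W|=2T+3\Pi$. The binding energy is therefore
$$|W|-T-\Pi=T+2\Pi\le\tfrac23|W|.$$
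At fixed $M$ and $\rho_{\max}$, the uniform ball maximizes $|W|$, so
$$|W|\le\tfrac35M^2\Big(\frac{4\pi\rho_{\max}}{3M}\Big)^{1/3}.$$
Hence $\rho_{\max}\ge\rho_B$. If the maximum were at the center, (12) and (16) would give $Q>1.36$, contradicting Theorem 3. ∎

GW emission preserves $M$ and $\lambda$ and increases the binding energy. For a cold inviscid remnant that loses no mass, condition (16) can thus be checked during the double-core phase. It then applies to every later equilibrium of the class in Sec. 2.3.

### 4.2 Criterion from the rotation curve

The next result allows hot matter and an off-center maximum of $\Omega$. Define
$$\bar\rho(\varpi)=\frac3{\varpi^3}\int_0^\varpi\rho(r,0)\,r^2\,dr.$$

**Theorem 4.** *Suppose that $\rho\Omega^2$ is non-increasing in $|z|$. Then, in the equatorial plane inside the star,*
$$\partial_\varpi P\ge\rho\varpi\Big[\Omega^2-\frac{4\pi}3\bar\rho\Big]. \tag{17}$$
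*In particular, $\Omega_c^2>4\pi\rho_c/3$ forces a toroidal core.*

The hypothesis holds for every barotrope. It also holds for every hot equilibrium of Sec. 2.3 whose rotation does not speed up with height.

*Proof.* We first show that $\Phi$ increases from equator to pole on every sphere about the center. The argument uses the positivity of vertical gravity, in the spirit of Lichtenstein's symmetry theorem [10]. In Cartesian coordinates, put
$$U=\Phi_z,\qquad V=x\Phi_z-z\Phi_x,\qquad \psi=V/U.$$
Appendix A shows that $U>0$ for $z>0$. Since $\rho$ is bounded, $\Phi\in W^{2,q}_{\rm loc}$ for every finite $q$. In particular, $U$ and $V$ are locally Hölder continuous with exponent $3/4$.

Translations and rotations commute with the Laplacian. Therefore
$$\nabla\cdot(U\nabla V-V\nabla U)=z\,[\partial_z(\Phi_x\Delta\Phi)-\partial_x(\Phi_z\Delta\Phi)].$$
This holds first for smooth functions, and then in the sense of distributions by approximation. Substitute $\rho\Phi_x=-P_x+\rho\Omega^2x$ and $\rho\Phi_z=-P_z$. The pressure cancels, leaving
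$$\nabla\cdot(U^2\nabla\psi)=4\pi xz\,\partial_z(\rho\Omega^2)\le0\qquad(x>0,\ z>0). \tag{18}$$

We have $\psi=0$ on $x=0$. The multipole expansion, which is even in $x$ and in $z$, gives $\psi=O(1/r)$ at infinity.

Fix $\delta>0$ and set $\varphi=\min\{1,\max(-\psi-\delta,0)\}$. This function has bounded support. Let $\zeta(z)$ rise linearly from $0$ at $z=\eta$ to $1$ at $z=2\eta$. Testing (18) with $\zeta\varphi$ gives
$$\int\zeta\,U^2|\nabla\varphi|^2\le\frac1\eta\int_{\eta<z<2\eta}\varphi\,|U\nabla V-V\nabla U|.$$

Both $U$ and $V$ vanish at $z=0$, so they are $O(\eta^{3/4})$ in this strip. Their gradients are locally square integrable. By the Cauchy–Schwarz inequality, the right side is $O(\eta^{-1}\eta^{3/4}\eta^{1/2})$, which tends to zero.

Thus $\varphi$ is constant in the quadrant, and the constant is zero. Letting $\delta\to0$ gives $V\ge0$, which is the stated monotonicity of $\Phi$.

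Now apply Gauss's theorem to the wedge consisting of points with $r<\varpi$ and latitude at most $\vartheta$ in magnitude. The flux of $\nabla\Phi$ through the conical faces is non-negative, because $V\ge0$. Since the density is non-increasing in $|z|$, the enclosed mass is at most
$$4\pi\tan\vartheta\int_0^\varpi\rho(r,0)\,r^2\,dr.$$
The spherical face has area $4\pi\varpi^2\sin\vartheta$. Letting $\vartheta\to0$, we obtain
$$\Phi_\varpi(\varpi,0)\le\frac{4\pi}3\,\bar\rho\,\varpi.$$
Together with (2), this proves (17). ∎

### 4.3 Optimality of the constants

**Theorem 5.** *There are Newtonian barotropes with no dimpled point, and with pressure strictly decreasing in $\varpi$ at every height, for which $Q$ is arbitrarily close to $1$. There are also such barotropes with $\Omega_c^2/\rho_c$ arbitrarily close to $4\pi/3$.*

*Proof.* Start with a homogeneous oblate spheroid $|z|\le Z_0(\varpi)$ with semi-axes $a_1>a_3$, and put $k=a_3^2/a_1^2$. We use the following facts from [16]. The interior potential is
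$$\Phi_0=\pi\rho\,(A_1\varpi^2+A_3z^2)+\text{const},\qquad 2A_1+A_3=2.$$
Moreover, $A_1-kA_3>0$, and $A_3$ takes every value in $(2/3,2)$ as the axis ratio varies.

We flatten a small cap at each pole. Choose a smooth function $\kappa(\varpi)$ with $0<\delta\le\kappa\le1$, equal to $\delta$ near zero and to $1$ for $\varpi\ge\eta$. Define the new surface $|z|=Z(\varpi)$ by
$$ZZ'=-k\kappa\varpi,\qquad Z(a_1)=0.$$
Then $Z=Z_0$ for $\varpi\ge\eta$, and $0\le Z_0-Z=O(\eta^2)$.

Let $\Phi$ be the potential of the new body, and set
$$P=\rho\,[\Phi(\varpi,Z(\varpi))-\Phi(\varpi,z)],\qquad \Omega^2\varpi=\frac{d}{d\varpi}\Phi(\varpi,Z(\varpi)).$$
These solve (2) exactly, provided that $\Omega^2\ge0$. Appendix B shows that, uniformly in the body,
$$\frac{\Phi_\varpi}{\varpi}=2\pi\rho A_1+O(\eta),\qquad \frac{\Phi_z}{z}=2\pi\rho A_3+O(\eta). \tag{19}$$
It follows that
$$\Omega^2=2\pi\rho\,(A_1-k\kappa A_3)+O(\eta),\qquad \frac{P_\varpi}{\rho\varpi}=-2\pi\rho\,k\kappa A_3+O(\eta).$$
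For $\eta$ small compared with $\delta$, the first expression is positive and the second is negative, bounded away from zero. The body is thus an equilibrium with the required monotonicity.

Let $\eta\to0$ and then $\delta\to0$. In this limit,
$$\Omega_c^2\to2\pi\rho A_1,\qquad \Sigma_c\to2\rho a_3,\qquad P_c\to\pi\rho^2A_3a_3^2,$$
so that $Q^2\to2A_1A_3$. The choice $A_3=1$ gives $Q\to1$. Taking $a_3/a_1\to1$ instead gives $A_1\to2/3$, and hence $\Omega_c^2/\rho\to4\pi/3$. ∎

The Newtonian dimple threshold $Q=1$ and the constant in Theorem 4 are therefore best possible. The best universal threshold in Theorem 3 lies between $1$ and $1.44$.

## 5. Conclusions

We have derived explicit sufficient conditions for the biconcave and toroidal shapes seen in [1]. The main conclusions and limitations are as follows.

(1) A $\pi$-symmetric remnant carries an exact relativistic invariant $\lambda$. It can be evaluated from the fluid variables on the axis, once the flow there is smooth apart from regular shocks.

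(2) A relativistic remnant satisfying (4) with $Q^2>32/27$ is dimpled, for any EOS, entropy profile and rotation law. The corresponding bound $Q>1.09$ is within 9% of the exact threshold for Newtonian barotropes.

(3) In the Newtonian regime, $Q$ grows as $(P_c/\rho_c)^{1/2}$ at fixed $\lambda$. This gives a quantitative basis for the preference for a stiff EOS suggested in [1]. It also shows that GW-driven contraction moves a remnant toward the thresholds whenever it raises $P_c/\rho_c$.

(4) Perfect-fluid dynamics cannot change $\lambda$ under the hypotheses of Theorem 1. A drift of $\lambda$ in such a simulation therefore measures numerical error or unresolved structure on the axis. This offers a direct test of the resolution dependence reported in [1].

(5) The conditions are sufficient but not necessary, and they need not be met by remnants with slowly rotating cores. We do not predict the value of $\lambda$ left by the turbulent merger. Since [1] does not report the axial vorticity, we cannot say whether those runs exceed the thresholds.

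(6) The off-center maximum is established by Theorems 3 and 4 in Newtonian gravity only. Their relativistic extension, the sharp strong-field constant in Theorem 2, and the effects of viscosity, magnetic fields and one-armed modes remain open.

## Appendix A. Vertical Gravity on the Axis

Write the density as a superposition of uniform columns,
$$\rho(\varpi,z)=\int_0^{\rho_{\max}}\mathbf 1_{\{|z|<L(\varpi,t)\}}\,dt.$$
Each symmetric column attracts toward the equatorial plane, so $\Phi_z>0$ for $z>0$. With $f(s)=(\varpi^2+s^2)^{-1/2}$,
$$\Phi_z(0,z)=2\pi\int_0^{\rho_{\max}}\!dt\int_0^\infty\varpi\,[f(L-z)-f(L+z)]\,d\varpi.$$
The bracket is non-negative. Dividing by $z$ and applying Fatou's lemma gives
$$\Phi_{zz}(0)\ge2\pi\iint\varpi\,[-2f'(L)]\,d\varpi\,dt.$$
Hence
$$\Phi_z(0,z)-z\Phi_{zz}(0)\le2\pi\iint\varpi R\,d\varpi\,dt,$$
where $R=f(L-z)-f(L+z)+2zf'(L)$.

We bound $R$ in two ways. First, $R\le f(L-z)\le1/\varpi$.

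Second, let $E(s)=\frac12\max(z-|s|,0)^2$, whose integral is $z^3/3$. Taylor's formula and the oddness of $f'''$ give
$$R=\int_0^\infty[-f'''(s)]\,[E(s-L)-E(s+L)]\,ds.$$
The second bracket lies between $0$ and $E(s-L)$. With $y=s^2/(\varpi^2+s^2)$, for $s\ge0$ we have
$$-f'''(s)=\frac{3\sqrt y\,(5y-3)(1-y)^2}{\varpi^4}\le\frac{32}{225\,\varpi^4},$$
because $(5y-3)(1-y)^2$ has maximum $32/675$ on $[0,1]$, attained at $y=11/15$.

Together, the two bounds give $\varpi R\le\min\{1,\frac{32}{675}z^3/\varpi^3\}$. Therefore
$$\int_0^\infty\varpi R\,d\varpi\le\frac32\Big(\frac{32}{675}\Big)^{1/3}z<0.55\,z,$$
which proves (13).

## Appendix B. Potential of the Removed Caps

Write $\Phi=\Phi_0-\Phi_1$, where $\Phi_1$ is the potential of the two caps. The constants $C$ below are independent of $\eta$ and $\delta$.

Differentiating the indicator function of the caps expresses $\partial_\varpi\Phi_1$ at the point $(\varpi,0,z)$ as a sum of four terms
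$$\pm\rho\int_{|\mathbf y|<\eta}\frac{\partial_{y_1}Y}{|(\varpi,0,z)-(\mathbf y,\pm Y)|}\,d^2y,\qquad Y\in\{Z,Z_0\}.$$
The numerator is odd in $y_1$ and bounded by $C|y_1|$.

Pair each point having $y_1>0$ with its mirror image. Their distances $d_-\le d_+$ from the field point satisfy
$$d_+^2-d_-^2=4\varpi y_1,\qquad d_+\ge y_1,\qquad d_-\ge|\mathbf y-(\varpi,0)|.$$
The paired integrand is therefore at most
$$Cy_1\,\frac{4\varpi y_1}{d_-d_+^2}\le\frac{4C\varpi}{|\mathbf y-(\varpi,0)|}.$$
The integral of $1/|\mathbf y-(\varpi,0)|$ over the disk is at most $2\pi\eta$. Thus $|\partial_\varpi\Phi_1|\le C\eta\varpi$.

The caps have volume $O(\eta^4)$, so $|\nabla\Phi_1|=O(\eta^{4/3})$ everywhere. This gives $|\partial_z\Phi_1|\le C\eta|z|$ for $|z|\ge a_3/2$. For $|z|\le a_3/2$, the same bound follows because $\Phi_1$ is even in $z$ and $\partial_z^2\Phi_1=O(\eta^4)$ there. This proves (19).
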